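\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\hat{\mathbb{H}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\un}[1]{\underline{#1}}
\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}

\begin{document}

\begin{center}
{\bf\Large $BC$ Toda chain: symmetries and dual equations\\[4pt] through the $B$ chain}
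\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Belousov, Derkachov and Khoroshkin showed that the Gauss--Givental wave functions of the $BC$ Toda chain are invariant under signed permutations, diagonalize Baxter operators, have a Mellin--Barnes representation and solve the van Diejen--Emsiz equations. We give shorter proofs of these four theorems. Up to an elementary factor, the $BC$ wave function turns out to be a $GL$ Baxter operator applied to the $B$ wave function, with the boundary coupling as the spectral parameter. Apart from Euler's gamma integral, the exchange relations we need use only the evenness of the Macdonald function in its order.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider $n$ particles on a line with the $BC_n$ Toda Hamiltonian \cite{Skl,I}
\begin{equation}
\mathbb{H}_{BC}=-\sum_{j=1}^n\partial_{x_j}^2+2\sum_{j=1}^{n-1}e^{x_j-x_{j+1}}+2\alpha\,e^{-x_1}+\beta^2e^{-2x_1},
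\qquad \beta>0,\quad g=\frac12+\frac{\alpha}{\beta}>0 .
\end{equation}
A Gauss--Givental integral for its wave functions was conjectured by Gerasimov, Lebedev and Oblezin \cite{GLO3} and derived by Belousov, Derkachov and Khoroshkin \cite{BDK1}. In the sequel \cite{BDK2} the latter authors proved four theorems on this integral, which we recall in Section~\ref{sec:results}. Their method is a diagram calculus. Its main ingredient is a hypergeometric identity, the flip relation, which exchanges two boundary weights. Their inversion step uses estimates for all derivatives of the wave function, and their second Mellin--Barnes formula uses an integral of Gustafson type.

We avoid all three. One change of variable rewrites the boundary weight in a form that $GL$ operators produce by themselves. Two short inductions then relate the $BC$ wave function to the wave function $\Theta$ of the $B$ chain, which does not depend on $g$ (Proposition~\ref{prop:key}). Since $g$ enters this relation as the parameter of a Baxter operator, it can be given other values. This yields both the Baxter eigenvalues and the scalar product with $GL$ wave functions. We have not found this relation for general $g$ in the literature.

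Several ingredients are known. The function $\Theta$ and its factorized raising operator come from \cite{GLO2}, where $B$ and $BC$ chains are intertwined at a special value of the coupling; see also \cite{GLO3}. The $GL$ Baxter operator goes back to \cite{PG}. The substitution behind Lemma~\ref{lem:exch} is used for such operators in \cite{GLO1} and is the local move of the geometric RSK correspondence \cite{OSZ}. Formula \eqref{BQ} is a form of the $B$ type Baxter eigenvalue of \cite[Corollary~6.2]{GLO1}. Formula \eqref{IS} is the Ishii--Stade identity \cite{ISt}, whose original proof also alternates between the ranks of the two groups. The Mellin--Barnes formula for the $B$ chain is due to Iorgov and Shadura \cite{IS}. From \cite{BDK2} we keep the plan of inverting a scalar product and then applying a kernel identity, as well as two cancellations of poles in the proof of that identity.

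Everything we use from the works just listed is proved below. We quote only two standard facts on the $GL$ chain, both also needed in \cite{BDK2}: the Plancherel theorem (Section~\ref{sec:MB}) and the dual $GL$ equations (Section~\ref{sec:dualGL}).

\subsection{Wave functions and Baxter operators}

We absorb the imaginary unit into the spectral parameters. Our $a_k$, $b$, $s_j$ are $\ii\lambda_k$, $\ii\lambda$, $\ii\gamma_j$ of \cite{BDK2}, so the physical spectrum is $a\in\ii\R^n$. Put
\begin{gather*}
\un{x}=\sum_j x_j,\qquad \ee=(1,\dots,1),\qquad \|a\|=\max_k|\Re a_k|,\qquad
\Gamma(p\pm q)=\Gamma(p+q)\Gamma(p-q),\\
\langle u_1,\dots,u_m\rangle=\exp\Bigl(-\sum_{i=1}^{m-1}e^{u_i-u_{i+1}}\Bigr).
\end{gather*}
The $GL$ Baxter and raising operators have the kernels
\begin{align}
Q_p(x|y)&=e^{p(\un{x}-\un{y})}\,\langle x_1,y_1,\dots,x_n,y_n\rangle, && x,y\in\R^n,\\
\Lambda_p(x|y)&=e^{p(\un{x}-\un{y})}\,\langle x_1,y_1,\dots,y_{n-1},x_n\rangle, && x\in\R^n,\ y\in\R^{n-1}.
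\end{align}
The number of variables is determined by the context, $\R^0$ is a point, and $X^t(x|y)=X(y|x)$. Let $R_p$ be multiplication by the boundary weight
\[
R_p(z)=\frac{(2\beta)^p}{\Gamma(g-p)}\,(1+\beta e^{-z_1})^{-p-g}\,(1-\beta e^{-z_1})^{-p+g-1}\,\mathbf{1}_{z_1>\ln\beta}.
\]
The raising operator, the Baxter operator and the reduced Baxter operator of \cite{BDK2} are
\begin{equation}\label{BCops}
\LL_p=Q^t_{-p}\,R_p\,\Lambda_{-p},\qquad
\QQ_b=\Lambda^t_{-b}\,R_b\,\Lambda_{-b},\qquad
\QQ'_b=Q^t_{b}\,R_{-b}\,Q_b .
\end{equation}
The $GL$ and $BC$ wave functions are the iterated integrals
\begin{equation}\label{wave}
\Phi_s=\Lambda_{s_n}\cdots\Lambda_{s_1}\cdot1,\qquad \Psi_a=\LL_{a_n}\cdots\LL_{a_1}\cdot1 .
\end{equation}
The first converges absolutely for all $s\in\C^n$ (Lemma~\ref{lem:Phi}), and the second for $\|a\|<g$ (Lemma~\ref{lem:G}). The kernel of $\Lambda_p$ shows that $\Phi_{s+c\ee}(x)=e^{c\un{x}}\,\Phi_s(x)$.

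\subsection{Main results}\label{sec:results}

For $a\in\ii\R^n$ the statements below are Theorems 2.1, 2.2, 2.3 and 3.1 of \cite{BDK2}. We have included in the third one the analytic continuation and the second Mellin--Barnes formula of that paper.

\begin{theorem}\label{thm:sym}
For $\|a\|<g$ the function $\Psi_a(x)$ is invariant under permutations and sign changes of $a_1,\dots,a_n$.
\end{theorem}

\begin{theorem}\label{thm:Q}
Let $\|a\|<\min(g,\Re b)$. Then
\begin{align*}
\QQ'_b\,\Psi_a&=\frac{(2\beta)^{-b}}{\Gamma(g+b)}\prod_{k=1}^n\Gamma(b\pm a_k)\;\Psi_a,\\
\QQ_b\,\Psi_a&=\frac{(2\beta)^{-b}\,\Gamma(2b)}{\Gamma(g+b)}\prod_{k=1}^n\Gamma(b\pm a_k)\;\Psi_a\qquad\text{if also }\Re b<g .
\end{align*}
\end{theorem}

Define the $GL$ spectral measure and the kernel functions by
\begin{gather*}
\mu(s)=\frac{1}{n!\,(2\pi)^n}\prod_{j\ne k}\frac1{\Gamma(s_j-s_k)},\qquad
K_0(a,s)=\frac{(2\beta)^{-\un{s}}\prod_{j,k=1}^n\Gamma(s_j\pm a_k)}{\prod_{j<k}\Gamma(s_j+s_k)},\\
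K_1(a,s)=\frac{K_0(a,s)}{\prod_j\Gamma(g+s_j)},\qquad
K_2(a,s)=K_0(a,s)\prod_j\frac{\Gamma(g-s_j)}{\Gamma(g\pm a_j)} .
\end{gather*}
The symbol $\int_{(\ve)}d\gamma$ means integration over $s=\ve\ee+\ii\gamma$, $\gamma\in\R^n$.

\begin{theorem}\label{thm:MB}
The function $\Psi_a(x)$ extends to an entire function of $a$, and
\begin{align}
\Psi_a(x)&=e^{\beta e^{-x_1}}\int_{(\ve)}d\gamma\;\mu(s)\,K_1(a,s)\,\Phi_s(x), && \|a\|<\ve,\label{MB1}\\
\Psi_a(x)&=e^{-\beta e^{-x_1}}\int_{(\ve)}d\gamma\;\mu(s)\,K_2(a,s)\,\Phi_s(x), && \|a\|<\ve<g.\label{MB2}
\end{align}
Both integrals converge absolutely.
\end{theorem}

To write the dual Hamiltonians of van Diejen and Emsiz \cite{DE}, put
\begin{gather*}
B(u,v)=\frac1{u^2-v^2},\qquad C(u,v)=\frac1{(u+v)(u+v+1)},\qquad B_{I,J}=\prod_{i\in I,\,j\in J}B(z_i,z_j),\\
C_I=\prod_{i\in I}(z_i+g)\prod_{i,j\in I,\ i\le j}C(z_i,z_j),\qquad
C'_J=\prod_{i\in J}(z_i+g)\prod_{i,j\in J,\ i\le j}\bigl(-C(z_i,z_j)\bigr).
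\end{gather*}
Then\footnote{This is the general formula of \cite[Section 3.2.1]{BDK2}. The expression displayed there separately for $r=1$ differs from it by $(-1)^n$.}
\begin{equation}\label{H}
\HH_r=(2\beta)^r\sum_{\substack{I\sqcup J\sqcup K=\{1,\dots,n\}\\ |K|=n-r}}\ \sum_{\substack{z_i=\pm a_i\\ (i\in I\sqcup J)}}
B_{I,J}\,B_{I,K}\,B_{J,K}\,C_I\,C'_J\;T_I ,
\end{equation}
where $z_k=a_k$ for $k\in K$, and $T_I$ shifts $z_i\to z_i+1$ for all $i\in I$.

\begin{theorem}\label{thm:dual}
For $r=1,\dots,n$, as an identity of meromorphic functions of $a$,
\[
\HH_r\,\Psi_a(x)=e^{x_{n-r+1}+\dots+x_n}\,\Psi_a(x).
\]
\end{theorem}

The other topics of \cite{BDK2} (identities between operators on polynomially bounded functions, Harish-Chandra series, and the heuristic orthogonality and completeness relations) are neither used nor treated here.

\section{Gauss--Givental representation}

We make two reductions. First, translate all spatial variables by $\ln2\beta$, keeping $g$ fixed. This turns $\Psi_a$ into the wave function with $2\beta=1$ and accounts for all powers of $2\beta$ in the four theorems. \emph{From now on $2\beta=1$.}

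Second, it suffices to compute with real spectral parameters. Up to explicit gamma factors, each multiple integral in Sections~\ref{sec:exch}--\ref{sec:scalar} is the Laplace transform of a positive measure with respect to these parameters. If it is finite on an open convex set of real parameters, it converges absolutely and is holomorphic in the tube over that set. Identities therefore extend from the set to the tube. \emph{In the proofs of these sections all parameters are real.} All kernels are then nonnegative, and Tonelli's theorem permits any order of integration.

\subsection{Exchange relations}\label{sec:exch}

Introduce the functions
\[
E_u(x)=\exp(-e^{u-x_1}),\qquad E=E_0,\qquad M_c(x)=(1+e^{-x_1})^{-c},\qquad \omega_c(u)=e^{cu-e^u}.
\]
We use the same letters for multiplication operators, with $E_u=1$ on $\R^0$. For $\xi,\eta>0$ the substitution $z\to\ln(\eta/\xi)-z$ gives
\begin{equation}\label{kappa}
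\kappa_c(\xi,\eta):=\int_\R dz\;e^{cz-\xi e^z-\eta e^{-z}}=(\eta/\xi)^c\,\kappa_{-c}(\xi,\eta).
\end{equation}

\begin{lemma}\label{lem:exch}
For $p+q>0$ the following kernels are equal:
\begin{align}
Q^t_q\,Q_p&=Q_p\,Q^t_q,\label{QtQ}\\
Q^t_q\,\Lambda_p&=\Gamma(p+q)\,\Lambda_p\,Q^t_q.\label{QtL}
\end{align}
For all real $p,q$, and with $X$ standing for either $Q$ or $\Lambda$,
\begin{align}
X_p\,X_q&=X_q\,X_p,\label{XX}\\
X_p\,E\,X_q&=M_{p-q}\,X_q\,E\,X_p.\label{XEX}
\end{align}
\end{lemma}

\begin{proof}
In each product the intermediate variables separate. For \eqref{QtQ} put $c=p+q$, $\xi_j=e^{-x_j}+e^{-y_j}$ and $\eta_j=e^{x_j}+e^{y_j}$. The kernels of the two sides at $(x|y)$ are
\[
e^{-q\un{x}-p\un{y}}\,\Gamma(c)\,\xi_1^{-c}\prod_{j<n}\kappa_c(\xi_{j+1},\eta_j),\qquad
e^{p\un{x}+q\un{y}}\,\Gamma(c)\,\eta_n^{-c}\prod_{j<n}\kappa_{-c}(\xi_{j+1},\eta_j).
\]
The two sides of \eqref{QtL} are the same expressions with $y\in\R^{n-1}$, $\xi_n=e^{-x_n}$ and $\eta_n=1$. In both cases $\prod_{j\le n}\eta_j/\xi_j=e^{\un{x}+\un{y}}$, so the expressions agree by \eqref{kappa}.

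Now let $\tau\in\{0,1\}$, and let there be $n$ intermediate variables. Then
\[
[X_pE^\tau X_q](x|y)=e^{p\un{x}-q\un{y}}\prod_{j=1}^n\kappa_{q-p}(\xi_j,\eta_j).
\]
Here $\xi_j=e^{-x_{j+1}}+e^{-y_j}$ and $\eta_{j+1}=e^{x_{j+1}}+e^{y_j}$ for $j<n$. At the ends, $\eta_1=e^{x_1}+\tau$, while $\xi_n=e^{-y_n}$ for $X=Q$ and $\xi_n=e^{-x_{n+1}}$ for $X=\Lambda$. Thus $\prod_j\eta_j/\xi_j=(1+\tau e^{-x_1})\,e^{\un{x}+\un{y}}$, and \eqref{kappa} gives \eqref{XX} and \eqref{XEX}.
\end{proof}

By \eqref{XX}, $\Phi_s$ is symmetric in $s$. If all $p+s_j>0$, then
\begin{equation}\label{QPhi}
Q^t_p\,\Phi_s=\prod_j\Gamma(p+s_j)\,\Phi_s,\qquad Q_p\,\Phi_{-s}=\prod_j\Gamma(p+s_j)\,\Phi_{-s}.
\end{equation}
The first formula is \eqref{QtL} iterated. The second is its image under $x\mapsto(-x_n,\dots,-x_1)$, which turns $Q_p^t$ into $Q_p$ and $\Lambda_p$ into $\Lambda_{-p}$.

The boundary appears when the first coordinate is frozen. The definitions give
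\begin{gather}
Q_p(u,y\,|\,z)=e^{pu}E_u(z)\,\Lambda_{-p}(z|y),\qquad
\Lambda_{-p}(u,y\,|\,z)=e^{-pu}E_u(z)\,Q_p(z|y),\label{freeze}\\
Q_p(u,z\,|\,h,y)=\omega_p(u-h)\,E_h(z)\,Q_p(z|y).\label{freeze2}
\end{gather}
Integrating the first formula against $\omega_q(u)$ we find
\begin{equation}\label{omega}
Q^t_p\,(\omega_q\otimes f)=\Gamma(p+q)\,M_{p+q}\,\Lambda_{-p}\,f,\qquad p+q>0 .
\end{equation}

\begin{lemma}
We have
\begin{align}
Q_p\,E\,\Lambda_{-q}&=\Gamma(p+q)\,M_{p+q}\,\Lambda_{-q}\,E\,Q_p, && p+q>0,\label{QEL}\\
\Lambda^t_{-p}\,E\,\Lambda_{-p}&=\Gamma(2p)\,Q^t_p\,E\,Q_p, && p>0.\label{LEL}
\end{align}
\end{lemma}

\begin{proof}
Both are special values of the kernels in \eqref{QtQ}. At $(x\,|\,0,y)$, the kernel of $Q_pQ_q^t$ is the left side of \eqref{QEL} by \eqref{freeze}. That of $Q_q^tQ_p$ is the right side by \eqref{freeze2} and \eqref{omega}.

Next take $q=p$ and the point $(h,x\,|\,h,y)$ with $e^h=1/2$, so that $E_h^2=E$. By \eqref{freeze}, the kernel of $Q_pQ_p^t$ is $4^{-p}[\Lambda^t_{-p}E\Lambda_{-p}](x|y)$. By \eqref{freeze2}, that of $Q_p^tQ_p$ is $[Q_p^tEQ_p](x|y)$ times $\int\omega_p(u)^2\,du=4^{-p}\,\Gamma(2p)$.
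\end{proof}

\subsection{Relation between $B$ and $BC$ wave functions}

Each operator in \eqref{BCops} has the form $X^t_{-p}R_pY_{-p}$ with $X,Y\in\{Q,\Lambda\}$. In its kernel the variable $z_1$ occurs only in $e^{-2pz_1}R_p(z)$, $\exp(-e^{z_1-x_1})$ and $\exp(-e^{z_1-y_1})$; the last factor is absent if $y\in\R^0$. Substitute $e^{z_1}=e^w+\frac12$ with $w\in\R$. Then
\[
e^{-2pz_1}R_p(z)\,dz_1=\frac{e^{-2pw}(1+e^{-w})^{-g-p}}{\Gamma(g-p)}\,dw,\qquad
\exp(-e^{z_1-x_1})=E^{1/2}(x)\exp(-e^{w-x_1}),
\]
and likewise for $y_1$. Hence
\begin{equation}\label{gauge}
X^t_{-p}\,R_p\,Y_{-p}=\frac1{\Gamma(g-p)}\,E^{1/2}\,X^t_{-p}\,M_{g+p}\,Y_{-p}\,E^{1/2}.
\end{equation}
Write $\Psi_a=E^{1/2}G_a$ and $a'=(a_1,\dots,a_{n-1})$. The definition \eqref{wave} becomes
\begin{equation}\label{G}
G_a=\frac1{\Gamma(g-a_n)}\,Q^t_{-a_n}\,M_{g+a_n}\,\Lambda_{-a_n}\,E\,G_{a'},\qquad G_\varnothing=1.
\end{equation}
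We compare it with the recursion that defines the wave function of the $B$ chain,
\begin{equation}\label{Theta}
\Theta_a=Q^t_{-a_n}\,E\,\Lambda_{-a_n}\,\Theta_{a'},\qquad\Theta_\varnothing=1 .
\end{equation}

\begin{proposition}\label{prop:key}
For real $a$ with $\|a\|<g$,
\begin{equation}\label{key}
Q_g\,\Theta_a=\prod_{k}\Gamma(g\pm a_k)\;G_a,\qquad Q^t_g\,E\,G_a=\Theta_a .
\end{equation}
Consequently, for every $p>\|a\|$,
\begin{equation}\label{BQ}
Q^t_p\,E\,Q_p\,\Theta_a=\prod_k\Gamma(p\pm a_k)\;\Theta_a .
\end{equation}
\end{proposition}

\begin{proof}
Both formulas in \eqref{key} are trivial for $n=0$. Put $c=a_n$. By \eqref{QtQ} and \eqref{QEL},
\[
Q_g\Theta_a=Q^t_{-c}\,Q_gE\Lambda_{-c}\,\Theta_{a'}=\Gamma(g+c)\,Q^t_{-c}M_{g+c}\Lambda_{-c}E\;Q_g\Theta_{a'} .
\]
Comparison with \eqref{G} proves the first formula by induction. The transpose of \eqref{XEX} reads
\begin{equation}\label{XEXt}
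Q^t_p\,E\,Q^t_q\,M_{p-q}=Q^t_q\,E\,Q^t_p .
\end{equation}
Applying it and then \eqref{QtL} to \eqref{G}, we get
\[
Q^t_gEG_a=\frac1{\Gamma(g-c)}\,Q^t_{-c}E\,Q^t_g\Lambda_{-c}\,EG_{a'}=Q^t_{-c}E\Lambda_{-c}\;Q^t_gEG_{a'} .
\]
Comparison with \eqref{Theta} proves the second. Together they give \eqref{BQ} for $p=g$. But $\Theta_a$ does not depend on $g$, and $g>\|a\|$ is arbitrary.
\end{proof}

\begin{example}
For $n=1$ the function $\Theta_a(x)$ is twice the Macdonald function of order $2a$ and argument $2e^{-x/2}$. The first formula in \eqref{key} is then its classical Laplace transform, which gives a Whittaker function.
\end{example}

\subsection{Properties of wave functions}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
By the first formula in \eqref{key}, it suffices to prove the invariance of $\Theta_a$. Put $\Upsilon_p=Q^t_pE\Lambda_p$, so that $\Theta_a=\Upsilon_{-a_n}\cdots\Upsilon_{-a_1}\cdot1$. By \eqref{freeze},
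\[
\Upsilon_p(x|y)=[Q_{-p}Q_p](0,y\,|\,x),
\]
and so $\Upsilon_p=\Upsilon_{-p}$ by \eqref{XX}. It remains to check $\Upsilon_p\Upsilon_q=\Upsilon_q\Upsilon_p$ for distinct $p,q\ge0$. Using \eqref{QtL}, \eqref{XEX} and \eqref{XEXt} in turn,
\[
\Gamma(p+q)\,\Upsilon_p\Upsilon_q=Q^t_pEQ^t_q\;\Lambda_pE\Lambda_q
=Q^t_pEQ^t_q\,M_{p-q}\,\Lambda_qE\Lambda_p=Q^t_qEQ^t_p\;\Lambda_qE\Lambda_p .
\]
The last expression is the second one with $p$ and $q$ interchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
By \eqref{key}, $\Psi_a$ is a multiple of $E^{1/2}Q_g\Theta_a$. From \eqref{gauge}, \eqref{XEX} and \eqref{QtQ},
\begin{align*}
\Gamma(g+b)\,\QQ'_b\,E^{1/2}Q_g&=E^{1/2}Q^t_b\,M_{g-b}Q_bEQ_g\\
&=E^{1/2}Q^t_b\,Q_gEQ_b=E^{1/2}Q_g\;Q^t_bEQ_b .
\end{align*}
For $0<b<g$ we use \eqref{gauge}, \eqref{QEL}, the transpose of \eqref{QtL}, and \eqref{LEL}:
\begin{align*}
\Gamma(g+b)\,\QQ_b\,E^{1/2}Q_g&=\frac1{\Gamma(g-b)}\,E^{1/2}\Lambda^t_{-b}\,Q_gE\Lambda_{-b}\\
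&=E^{1/2}Q_g\,\Lambda^t_{-b}E\Lambda_{-b}=\Gamma(2b)\,E^{1/2}Q_g\;Q^t_bEQ_b .
\end{align*}
Apply both identities to $\Theta_a$ and use \eqref{BQ} with $p=b$.
\end{proof}

\subsection{Scalar products with $GL$ wave functions}\label{sec:scalar}

Write $(f,h)=\int dx\,f(x)h(x)$.

\begin{proposition}\label{prop:scalar}
Let $\|a\|<g$ and $\Re s_j>\|a\|$ for all $j$. Then
\[
(\Phi_{-s},EG_a)=K_1(a,s).
\]
If also $\Re s_j<g$ for all $j$, then $(\Phi_{-s},G_a)=K_2(a,s)$. The integrals converge absolutely.
\end{proposition}

\begin{proof}
We first show by induction on $n$ that for real $a$ and $s_j>\|a\|$,
\begin{equation}\label{IS}
(\Phi_{-s},\Theta_a)=K_0(a,s).
\end{equation}
For $n=0$ both sides are $1$. Insert \eqref{Theta} and move the operators onto $\Phi_{-s}$. By \eqref{freeze}, $[\Lambda^t_{-a_n}Ef](y)=[Q_{a_n}f](0,y)$. So two applications of \eqref{QPhi} give
\[
(\Phi_{-s},\Theta_a)=\prod_{j\le n}\Gamma(s_j\pm a_n)\;\bigl(\Phi_{-s}(0,\cdot\,),\Theta_{a'}\bigr).
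\]
By the second formula in \eqref{freeze}, $\Phi_{-s}(0,\cdot\,)=Q^t_{s_n}E\,\Phi_{-s'}$, where $s'=(s_1,\dots,s_{n-1})$. Hence, by \eqref{QPhi} and by \eqref{BQ} with $p=s_n$,
\begin{align*}
\prod_{j<n}\Gamma(s_j+s_n)\;\bigl(\Phi_{-s}(0,\cdot\,),\Theta_{a'}\bigr)
&=\bigl(Q_{s_n}\Phi_{-s'},\,EQ_{s_n}\Theta_{a'}\bigr)\\
&=\prod_{k<n}\Gamma(s_n\pm a_k)\;(\Phi_{-s'},\Theta_{a'}).
\end{align*}
The gamma factors collected are exactly $K_0(a,s)/K_0(a',s')$, which proves \eqref{IS}.

Now pair the two formulas \eqref{key} with $\Phi_{-s}$ and use \eqref{QPhi}:
\[
\prod_j\Gamma(g+s_j)\,(\Phi_{-s},EG_a)=K_0,\qquad
\prod_k\Gamma(g\pm a_k)\,(\Phi_{-s},G_a)=\prod_j\Gamma(g-s_j)\,K_0 .\qedhere
\]
\end{proof}

\subsection{Mellin--Barnes representation}\label{sec:MB}

We use the Plancherel theorem for the $GL$ chain \cite{STS,K,W}: \emph{the map
\[
f\mapsto\hat f(\gamma)=\int_{\R^n}dx\,f(x)\,\Phi_{-\ii\gamma}(x),\qquad f\in C_c^\infty(\R^n),
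\]
extends to an isometry of $L^2(\R^n)$ into $L^2(\R^n,\mu(\ii\gamma)\,d\gamma)$.} If $f\in L^2$ and the integral converges absolutely, it gives the value of the extension, as one sees by restricting $f$ to increasing balls.

\begin{proof}[Proof of Theorem~\ref{thm:MB}]
Let $\|a\|<\ve<g$ and $f=e^{-\ve\un{x}}EG_a$. By Lemma~\ref{lem:G}, $f$ is continuous and lies in $L^2$. By Proposition~\ref{prop:scalar}, $\hat f(\gamma)=K_1(a,\ve\ee+\ii\gamma)$. So for every $\phi\in C_c^\infty(\R^n)$,
\[
\int dx\,f(x)\overline{\phi(x)}=\int d\gamma\;\mu(\ii\gamma)\,K_1(a,\ve\ee+\ii\gamma)\int dx\;\Phi_{\ii\gamma}(x)\,\overline{\phi(x)} .
\]
By Lemma~\ref{lem:MB}, the integrals can be interchanged and the integral over $\gamma$ is continuous in $x$. It therefore equals $f(x)$ everywhere. Since $\Psi_a=e^{\ve\un{x}}E^{-1/2}f$, this is \eqref{MB1}. The same argument with $f=e^{-\ve\un{x}}G_a$ gives \eqref{MB2}.

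Finally, the integrand of \eqref{MB1} is holomorphic where all $\Re s_j>\|a\|$. By Lemma~\ref{lem:MB} and Cauchy's theorem, the integral is holomorphic in $a$ and does not depend on $\ve>\|a\|$. Increasing $\ve$ continues $\Psi_a$ to $\C^n$.
\end{proof}

\section{Dual system}

\subsection{$GL$ system}\label{sec:dualGL}

For $L\subset\{1,\dots,n\}$ let $\ee_L$ be the indicator vector of $L$, and put $h_L(s)=\prod_{l\in L,\,m\notin L}(s_l-s_m)^{-1}$. The dual equations of the $GL$ chain are
\begin{equation}\label{Pieri}
\sum_{|L|=r}h_L(s)\,\Phi_{s+\ee_L}(x)=e^{x_{n-r+1}+\dots+x_n}\,\Phi_s(x).
\end{equation}
They are proved in \cite{B} for the Mellin--Barnes form of $\Phi_s$, which agrees with \eqref{wave} by \cite{GLO1}. Since $1/\Gamma(\pm z)=-z\sin(\pi z)/\pi$, the function $\mu(s)h_L(s)$ is entire, and
\begin{equation}\label{mushift}
\mu(s+\ee_L)\,h_L(-s-\ee_L)=\mu(s)\,h_L(s).
\end{equation}

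\subsection{$BC$ system}

The following identity is the case of equal ranks of \cite[Proposition 3.1]{BDK2}. We replace the induction used there by the residue theorem in one variable.

\begin{proposition}\label{prop:kernel}
For $r=1,\dots,n$, with $\HH_r$ acting on $a$,
\[
\HH_r\,K_1(a,s)=\sum_{|L|=r}h_L(-s)\,K_1(a,s-\ee_L).
\]
\end{proposition}

\begin{proof}
Let $a$ and $s$ be generic. Put $y_l=s_l-1$ and
\[
P(z)=\prod_k(z^2-a_k^2),\qquad Y(z)=\prod_l(y_l-z),\qquad D(z)=\frac{Y(-1-z)}{Y(z)} .
\]
The shift of $z_i=\pm a_i$ by $1$ multiplies $K_1$ by $D(z_i)$. Consider the symmetric rational function of $r$ variables
\begin{multline*}
\Omega(z)=\prod_{i}\frac{z_i+g}{2z_i+1}\,\prod_{i\ne j}(z_i^2-z_j^2)\\
\times\sum_{I\sqcup J=\{1,\dots,r\}}(-1)^{|J|}\,B_{I,J}\prod_{i\in I}D(z_i)
\prod_{\substack{i,j\in I\\ i<j}}C(z_i,z_j)\prod_{\substack{i,j\in J\\ i<j}}\bigl(-C(z_i,z_j)\bigr).
\end{multline*}
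After the prefactor is multiplied in, every term vanishes at $z_i=\pm z_j$ and is $O(z_i^{2r-2})$ at infinity. Its only denominators are $Y(z_i)$, $2z_i+1$ and $z_i+z_j+1$, each to the first power. In \eqref{H} we have
\[
B_{I,K}\,B_{J,K}\prod_{i}C(z_i,z_i)=\frac{\prod_{i\ne j}(z_i^2-z_j^2)}{\prod_i(2z_i+1)\,P'(z_i)},
\]
where $i,j$ run over $I\sqcup J$. Therefore
\begin{equation}\label{sumres}
\frac{\HH_rK_1}{K_1}=\frac1{r!}\sum_{z_1,\dots,z_r\in\{\pm a_1,\dots,\pm a_n\}}\frac{\Omega(z)}{P'(z_1)\cdots P'(z_r)} .
\end{equation}

Two kinds of poles cancel in $\Omega$, as in \cite{BDK2}.
\begin{itemize}
\item At $z_1=-\frac12$ we have $D(z_1)=1$ and $C(z_1,w)=B(w,z_1)=-B(z_1,w)$. So moving the index $1$ from $I$ to $J$ reverses the sign of the residue.
\item At $z_1+z_2=-1$ only the terms with both indices in $I$, or both in $J$, are singular. There $D(z_1)D(z_2)=1$ and $C(z_1,w)C(z_2,w)=B(z_1,w)B(z_2,w)$. So moving both indices from $I$ to $J$ reverses the sign of the residue.
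\end{itemize}
Thus $N(z)=\Omega(z)\prod_iY(z_i)$ is a polynomial of degree at most $n+2r-2\le3n-2$ in each variable.

For a polynomial $f$ in one variable of degree at most $3n-2$, the residues of $f/(PY)$ sum to zero:
\[
\sum_{P(z)=0}\frac{f(z)}{P'(z)\,Y(z)}=\sum_{l}\frac{f(y_l)}{P(y_l)\prod_{m\ne l}(y_m-y_l)} .
\]
Apply this to each variable in \eqref{sumres}. When all $z_i$ lie in $\{y_1,\dots,y_n\}$, the terms of $N$ with $J\ne\varnothing$ vanish, because they keep a factor $Y(z_j)$. The remaining term vanishes unless the $z_i$ are distinct. Evaluating it gives
\[
\frac{\HH_rK_1}{K_1}=\sum_{|L|=r}\ \prod_{l\in L}\frac{y_l+g}{P(y_l)}\prod_{\substack{l\in L\\ m\notin L}}\frac{y_l+y_m+1}{y_m-y_l}
\prod_{\substack{l,m\in L\\ l<m}}(y_l+y_m)(y_l+y_m+1).
\]
By $\Gamma(z+1)=z\Gamma(z)$, the summand is $h_L(-s)\,K_1(a,s-\ee_L)/K_1(a,s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
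Take $a$ generic and $\ve>\|a\|+1$, so that \eqref{MB1} represents all the shifted wave functions. By Proposition~\ref{prop:kernel},
\[
E^{1/2}\,\HH_r\Psi_a=\sum_{|L|=r}\int_{(\ve)}d\gamma\;\mu(s)\,h_L(-s)\,K_1(a,s-\ee_L)\,\Phi_s .
\]
In each term substitute $s\to s+\ee_L$. By \eqref{mushift} the integrand becomes $\mu(s)h_L(s)K_1(a,s)\Phi_{s+\ee_L}$, which is holomorphic where all $\Re s_j>\|a\|$. Lemma~\ref{lem:MB} lets us move the contour from $\Re s=\ve\ee-\ee_L$ back to $\Re s=\ve\ee$. Now sum over $L$ using \eqref{Pieri}, and apply \eqref{MB1}.
\end{proof}

\appendix

\section{Gauss--Givental bounds}

\begin{lemma}\label{lem:G}
Let $a\in\C^n$ and $\|a\|<\ve<g$. The integral defining $\Psi_a(x)$ converges absolutely for every $x$, and $f_a=e^{-\ve\un{x}}G_a$ is continuous, bounded and integrable. In particular $f_a\in L^2(\R^n)$.
\end{lemma}

\begin{proof}
First let $a$ be real. Since $e^{-\ve\un{x}}Q^t_p=Q^t_{p+\ve}\,e^{-\ve\un{x}}$, formulas \eqref{G} and \eqref{omega} give
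\begin{equation}\label{frec}
f_a=\frac1{\Gamma(g\pm a_n)}\,Q^t_{\ve-a_n}\,Q^t_{\ve+a_n}\,(\omega_{g-\ve}\otimes Ef_{a'}).
\end{equation}
For $c>0$ the function $\omega_c$ is bounded and integrable. For $\Re p>0$ the kernel of $Q_p^t$ is continuous and satisfies $|Q^t_p(x|z)|\le\prod_j\omega_{\Re p}(z_j-x_j)$. So $Q^t_p$ maps integrable functions to continuous, bounded, integrable ones. As $0<E\le1$, the claim follows by induction.

For complex $a$, the modulus of the integrand of $\Psi_a$ is a constant times the integrand of $\Psi_{\Re a}$. Hence the integral converges absolutely, \eqref{frec} remains valid, and the same induction applies.
\end{proof}

\section{Mellin--Barnes bounds}

The next lemma extends the classical estimate of the Macdonald function by a shift of the contour.

\begin{lemma}\label{lem:Phi}
The integral $\Phi_s(x)$ converges absolutely, and is entire in $s$ and continuous in $x$. Let $s=\sigma+\ii\gamma$ with $\sigma,\gamma\in\R^n$, and let $0<\varphi<\pi/2$. Uniformly for $x$ and $\sigma$ in compact sets,
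\[
|\Phi_s(x)|\le\mathrm{const}\cdot\exp\Bigl(-\varphi\sum_{j<k}|\gamma_j-\gamma_k|\Bigr).
\]
\end{lemma}

\begin{proof}
With rows $z^{k}\in\R^k$ and $z^n=x$, the integrand is $\exp\bigl(\sum_ks_k(\un{z}^k-\un{z}^{k-1})-V\bigr)$, where
\[
V=\sum_{1\le j\le k<n}\bigl(e^{z^{k+1}_j-z^k_j}+e^{z^k_j-z^{k+1}_{j+1}}\bigr).
\]
Each of $z^k_j-x_{j+n-k}$ and $x_j-z^k_j$ is a sum of $n-k$ of the exponents in $V$. So $V\ge\exp\bigl((|z^k_j|-m)/n\bigr)$ whenever $|z^k_j|\ge m:=\max_i|x_i|$. Hence the integral converges locally uniformly in $(s,x)$, and still does so when $V$ is replaced by a positive multiple of itself.

By the symmetry of $\Phi_s$ we may assume $\gamma_1\ge\dots\ge\gamma_n$. Substitute $z^k_j\to z^k_j+(n-k)\zeta$. This multiplies each term of $V$ by $e^{\pm\zeta}$, and the other factor by $\exp\bigl(\zeta\sum_k(n+1-2k)s_k\bigr)$. The resulting integral is holomorphic for $|\Im\zeta|<\pi/2$ and equals $\Phi_s$ for real $\zeta$, hence throughout this strip. At $\zeta=\ii\varphi$ the real part of the new potential is $V\cos\varphi$, and the extra factor has modulus $\exp\bigl(-\varphi\sum_{j<k}(\gamma_j-\gamma_k)\bigr)$.
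\end{proof}

\begin{lemma}\label{lem:MB}
The functions $\mu\,K_1\Phi_s$, $\mu\,h_LK_1\Phi_{s+\ee_L}$ and $\mu\,K_2\Phi_s$ decay exponentially in $\gamma=\Im s$. The decay is uniform for $(x,a,\Re s)$ in compact subsets of the region where all $\Re s_j>\|a\|$, with the extra condition $\Re s_j<g$ in the case of $K_2$.
\end{lemma}

\begin{proof}
By Stirling's formula and Lemma~\ref{lem:Phi}, each function is bounded by a polynomial in $\gamma$ times the exponential of
\[
\sum_{j<k}\Bigl((\pi-\varphi)|\gamma_j-\gamma_k|+\frac\pi2|\gamma_j+\gamma_k|\Bigr)-\Bigl(n-\frac12\Bigr)\pi\sum_j|\gamma_j|
\le\Bigl((n-1)\Bigl(\frac\pi2-\varphi\Bigr)-\frac\pi2\Bigr)\sum_j|\gamma_j| .
\]
The coefficient on the right is negative for $\varphi$ close to $\pi/2$.
\end{proof}

\end{document}
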